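\documentclass[envcountsame]{llncs}
\usepackage{amsmath, amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\upto}{\ensuremath{\ldots}}
\DeclareMathOperator{\jump}{jump}

\title{Simpler Pattern Matching in Multiple Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of deterministically matching one pattern of length $m$ against $s$ interleaved streams. Clifford, Jalsenius, Porat and Sach showed that $O(k)$ worst case time per symbol and $O(m+ks)$ words suffice for the $k$-mismatch and $k$-difference problems, and that constant time and $O(m+s)$ words suffice for exact matching. We give a shorter proof of these bounds. For $k$-difference, the hardest case, the original solution overlaps several three-stage computations and spreads their work over many arrivals. Ours evaluates two recurrences on $k+1$ entries each whenever a symbol arrives, and is proved correct by following a single alignment. The only results we assume are standard static data structures for the pattern. For completeness we also include the nearly matching space lower bounds.
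\end{abstract}

\section{Introduction}

We consider a fixed pattern $P$ of length $m$ and $s$ texts whose symbols arrive in an arbitrarily interleaved order. After each arrival we must say whether the text that has just grown now ends in a match with $P$. In the $k$-mismatch problem the answer is the Hamming distance between $P$ and the last $m$ symbols of that text. In the $k$-difference problem it is the smallest edit distance between $P$ and a suffix of that text. In both problems, a distance above $k$ is reported only as ``more than $k$''. Algorithms are deterministic and time bounds apply to every single arrival.

Independent matchers for the streams would typically occupy $\Theta(ms)$ space. The main result of Clifford, Jalsenius, Porat and Sach~\cite{CJPS} is that both problems can be solved in $O(k)$ time per symbol and $O(m+ks)$ words, and exact matching in $O(1)$ time and $O(m+s)$ words. They also showed that these space bounds are within a logarithmic factor of optimal.

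The difficult case is $k$-difference. Their algorithm launches a child process every $k$ symbols. Each process runs the offline algorithm of Landau and Vishkin on one block of the dynamic programming table, spread over $k/2$ arrivals. It then fills a second block at double speed to catch up with the stream, and finally produces outputs from a third block. The text is accessed through a minimum length encoding by substrings of $P$. The analysis uses a lemma from~\cite{CS} on how many of these substrings a query can meet, together with a conversion of alignments into encodings. Exact matching has a separate solution, a real-time version of KMP.

Our contribution is a proof of the same bounds that needs none of these steps. The idea is to give each partial alignment a \emph{deadline}, the earliest time at which it could grow into a match, and to extend it only when that deadline comes. Every alignment of cost at most $k$ catches up with the stream in this way, and does so in the last $k+1$ rows of the table. From there the ordinary recurrence can follow it. No look-ahead is needed, so there is no delay to recover from and nothing to deamortise.

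In Section~\ref{sec:lce} we describe what is remembered of each text. Exact matching and $k$-mismatch follow at once in Section~\ref{sec:k-mismatch} (Theorem~\ref{thm:k-mismatch}). Section~\ref{sec:k-diff} contains the main argument, for $k$-difference (Theorem~\ref{thm:k-diff}). In Section~\ref{sec:space} we recall the lower bounds, and Section~\ref{sec:open} closes with two questions.

\section{Related work}

The dynamic programming table for matching under edit distance is due to Sellers~\cite{Sellers}. Ukkonen~\cite{Ukkonen85} computed edit distances by keeping only the furthest cell of each cost on each diagonal. Landau and Vishkin obtained $O(nk)$ time on a text of length $n$, for mismatches~\cite{LV86} and for differences~\cite{LV88}, by jumping over runs of matching symbols. Clifford and Sach~\cite{CS} achieved $O(k)$ worst case time per symbol for $k$-difference in a single stream, encoding the text online with the suffix tree of the pattern.

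Apart from~\cite{CJPS}, the work closest to ours is that of Galil and Park~\cite{GP}. They compute the furthest cells one antidiagonal at a time, serving all jumps of an antidiagonal in one left to right pass. Our recurrence~\eqref{eq:F} is a truncated form of theirs, and Lemma~\ref{lem:jumps} uses the same kind of pass. Their algorithm does not give the bounds we want: it has direct access to the text, its time bound is amortised, and it may read up to position $t+k$ before it settles position $t$. Using the ordinary recurrence near the bottom of the table is an idea already present in~\cite{CJPS}. What we add is the rule for passing from one recurrence to the other, which lets both advance by one step per arrival, and its analysis. Our partition of the text comes from Ehrenfeucht and Haussler~\cite{EH}, and the counting argument of Lemma~\ref{lem:window} underlies the filters of Chang and Lawler~\cite{CL} and Ukkonen~\cite{Ukkonen92}.

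Later research has pursued other trade-offs. Golan, Kopelowitz and Porat~\cite{GKP} studied dictionary matching in multiple streams. Kociumaka, Porat and Starikovskaya~\cite{KPS} solved $k$-difference deterministically given only read-only access to $P$, in $\tilde O(k^5)$ extra space and $\tilde O(k^6)$ amortised time. We know of no earlier simplification of the proof in~\cite{CJPS}.

\subsection{Preliminaries and the model}

Strings are indexed from 1, and \emph{time $t$} in a stream $T$ is the arrival of $T[t]$. We use the unit cost RAM, with words large enough for a symbol or a position. We assume $0\leq k<m$. This loses nothing, because no distance exceeds $m$ and so the threshold $m-1$ already determines every answer. Exact matching is the case $k=0$, which is why we write $O(k+1)$ below.

We adopt the \emph{read-only preprocessing model} of~\cite{CJPS}. An algorithm for one stream has a \emph{pattern space}, computed from $P$ and never modified, and a writable \emph{text space}. To handle $s$ streams we keep one pattern space and $s$ text spaces. The time per symbol is unchanged.

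Our pattern space holds $P$ and three standard structures. Each occupies $O(m)$ words and can be built deterministically in $O(m\log m)$ time.
\begin{enumerate}
\item The suffix tree of $P$~\cite{McCreight}. Each node records the length of its string and the position of one occurrence in $P$.
\item Static dictionaries~\cite{HMP} that find the child of a node along a given symbol in $O(1)$ worst case time.
\item A structure that finds lowest common ancestors in this tree in $O(1)$ time~\cite{HT}. It answers \emph{longest common extension (LCE) queries}: given two suffixes of $P$, return the length of their longest common prefix.
\end{enumerate}

\section{LCE queries in a stream}\label{sec:lce}

We cut the text into \emph{phrases} as it arrives. Each new symbol is appended to the \emph{open} phrase, which is initially empty. If the result is not a substring of $P$, that phrase is \emph{closed} and a new empty phrase is opened. For example, if $P=\texttt{banana}$ and $T=\texttt{nanbanxana}$, the closed phrases are \texttt{nanb} and \texttt{anx}, and the open phrase is \texttt{ana}.

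The \emph{window} consists of the last $k+1$ closed phrases (all of them, if there are fewer) and the open phrase. Everything to its left is forgotten. The next lemma shows that no part of a match is forgotten before the match ends.

\begin{lemma}\label{lem:window}
Suppose that $T[a+1\upto n]$ is within edit distance $k$ of $P$. Then at every time $t$ with $a<t\leq n$, the window contains positions $a+1,\dots,t$.
\end{lemma}
\begin{proof}
The left end of the window only moves right, so it is enough to consider $t=n$. If position $a+1$ has been forgotten, then $T[a+1\upto n]$ contains $k+1$ closed phrases. An optimal alignment aligns these phrases with disjoint substrings of $P$ at total cost at most $k$. One of them therefore equals a substring of $P$, which no closed phrase does. \qed
\end{proof}

We access the window through one operation. Align $P[j]$ with the newest symbol $T[t]$, and let $\max(0,t-j)\leq x\leq t$. Then $\jump_t(x,j)$ is the final value of $x$ in the following loop:
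\begin{quote}
while $x<t$, position $x+1$ is in the window and $T[x+1]=P[x+1-t+j]$, increase $x$ by one.
\end{quote}
A \emph{sweep} is a sequence of at most $k+1$ jumps made at the same time $t$, each starting at or after the position returned by the previous one. The jumps of a sweep may use different values of $j$.

\begin{lemma}\label{lem:jumps}
With $O(m)$ pattern space and $O(k+1)$ text space, the window can be updated in $O(1)$ time per symbol and a sweep takes $O(k+1)$ time.
\end{lemma}
\begin{proof}
We keep the point of the suffix tree that spells the open phrase. One symbol comparison or dictionary lookup either advances this point or shows that the phrase closes, in which case we return to the root. The node at or below the point gives an occurrence of the open phrase in $P$.

We store a closed phrase as two \emph{pieces}: a possibly empty substring of $P$, given by its endpoints, and one explicit symbol. The open phrase is a single piece of the first kind. The window is thus a queue of at most $2k+3$ pieces, each stored with its position in the text.

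A jump returns at once if $x=t$ or position $x+1$ is forgotten. Otherwise we move a cursor forward to the piece containing $x+1$ and compare the rest of that piece with the pattern, using one LCE query or one symbol comparison. This either ends the jump at a mismatch or takes $x$ to the end of the piece, where we repeat. As $x$ never decreases during a sweep, the total time is linear in the number of jumps plus the number of pieces. \qed
\end{proof}

\section{Exact matching and $k$-mismatch in multiple streams}\label{sec:k-mismatch}

Here we jump from mismatch to mismatch as in~\cite{LV86}. At time $t\geq m$, set $e=0$ and $x=\jump_t(t-m,m)$. While $x<t$ and $e<k$, increase $e$ by one and replace $x$ by $\jump_t(x+1,m)$. Output $e$ if $x=t$, and ``more than $k$'' otherwise.

\begin{theorem}\label{thm:k-mismatch}
For $s$ streams, $O(k+1)$ time per symbol and $O(m+(k+1)s)$ words suffice for the $k$-mismatch problem. In particular, exact matching takes $O(1)$ time per symbol and $O(m+s)$ words.
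\end{theorem}
\begin{proof}
The jumps form a sweep, so Lemma~\ref{lem:jumps} gives the bounds. If $x$ reaches $t$, then all but $e\leq k$ positions have been seen to match, and the distance is at most $k$. Conversely, if the distance is at most $k$, then the last $m$ positions are in the window by Lemma~\ref{lem:window}. The skipped positions are then exactly the mismatches, and we output their number. \qed
\end{proof}

\section{$k$-difference in multiple streams}\label{sec:k-diff}

Consider the usual table with cells $(j,i)$, where the row $j\in\{0,\dots,m\}$ counts pattern symbols and the column $i\geq 0$ counts text symbols. A \emph{path} starts anywhere in row~0 and uses the steps of Table~\ref{tab:steps}. Let $D[j,i]$ be the least cost of a path to $(j,i)$. Paths from $(0,a)$ to $(m,t)$ are the alignments of $P$ with $T[a+1\upto t]$, so at time $t$ we must output $D[m,t]$ if it is at most $k$.

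Put $h=m-k\geq 1$. For a path of cost $e$ ending at $(j,i)$, define
\[
\text{\emph{slack}}=h+e-j, \qquad \text{\emph{deadline}}=i+\text{slack}.
\]
To see the meaning of these numbers, note that the path has $m-j$ pattern symbols left and can afford to delete only $k-e$ of them. The slack is the difference, so the path cannot be completed to a match before its deadline.

\begin{table}[ht]
\centering
\caption{The steps from cell $(j,i)$ and the changes they cause.}\label{tab:steps}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llccc}
\hline
step & new cell & cost & slack & deadline\\
\hline
match, if $P[j+1]=T[i+1]$ & $(j+1,i+1)$ & $0$ & $-1$ & $0$\\
delete & $(j+1,i)$ & $+1$ & $0$ & $0$\\
substitute & $(j+1,i+1)$ & $+1$ & $0$ & $+1$\\
insert & $(j,i+1)$ & $+1$ & $+1$ & $+2$\\
\hline
\end{tabular}
\end{table}

At each time $t\geq h$, after updating the window, we compute two arrays. In the first, $F_t[e]$ is the furthest column we have reached with cost $e$ and deadline~$t$. Formally, for $e=0,\dots,k$ in turn,
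\begin{equation}\label{eq:F}
F_t[e]=\jump_t(x,\,h+e),
\end{equation}
where $x=t-h$ if $e=0$, and otherwise
\[
x=\max\left\{
\begin{array}{ll}
F_t[e-1] & \quad\text{(delete)}\\
F_{t-1}[e-1]+1 & \quad\text{(substitute)}\\
F_{t-2}[e-1]+1 & \quad\text{(insert).}
\end{array}\right.
\]
When $F_t[e]=t$, a path has caught up with the stream in row $h+e$. We hand it over to the second array, which runs the ordinary recurrence on the last $k+1$ rows. For $j=h,\dots,m$ in turn,
\begin{equation}\label{eq:C}
C_t[j]=\min\left\{
\begin{array}{ll}
C_{t-1}[j-1] & \quad\text{(match, only if $P[j]=T[t]$)}\\
C_t[j-1]+1 & \quad\text{(delete)}\\
C_{t-1}[j-1]+1 & \quad\text{(substitute)}\\
C_{t-1}[j]+1 & \quad\text{(insert)}\\
j-h & \quad\text{(hand-over, only if $F_t[j-h]=t$).}
\end{array}\right.
\end{equation}
The boundary values are $F_t[e]=-\infty$ for $t<h$, and $C_t[j]=\infty$ for $t<h$ or $j<h$. We output $C_t[m]$ if it is at most $k$, and ``more than $k$'' otherwise. This is the whole algorithm.

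\begin{lemma}\label{lem:k-diff}
The algorithm answers the $k$-difference problem correctly. It takes $O(k+1)$ time per symbol, $O(m)$ pattern space and $O(k+1)$ text space.
\end{lemma}
\begin{proof}
By induction, $t-h\leq x\leq F_t[e]\leq t$ in~\eqref{eq:F}, so every jump is defined. The jump for $F_t[e]$ starts at or after $F_t[e-1]$, so the jumps at time $t$ form a sweep. We keep only the window and the arrays $F_t$, $F_{t-1}$, $F_{t-2}$, $C_t$ and $C_{t-1}$. The time and space bounds follow from Lemma~\ref{lem:jumps}. Correctness follows from the next two statements.

\medskip\noindent
\emph{(a) We always have $C_t[m]\geq D[m,t]$.}

We show by induction that for $t\geq h$, some path of cost $e$ and deadline $t$ ends in column $F_t[e]$. First, such a path ends in the column $x$ of~\eqref{eq:F}. For $e=0$ it is the empty path at $(0,t-h)$. For $e>0$, take the path for the entry attaining the maximum and append the step named beside it. The row reached is $h+e-(t-x)\leq m$, so this step stays in the table. The jump then appends match steps, which change neither cost nor deadline.

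In particular, if $F_t[j-h]=t$, then a path of cost $j-h$ ends at $(j,t)$. Each other term of~\eqref{eq:C} appends one step to a path. Hence every finite $C_t[j]$ is the cost of a path to $(j,t)$.

\medskip\noindent
\emph{(b) If $D[m,n]\leq k$, then $C_n[m]\leq D[m,n]$.}

Follow an optimal path to $(m,n)$ from its first cell $(0,a)$. Its slack starts at $h>0$, ends at $D[m,n]-k\leq 0$, and drops by at most one per step. So there is a first cell $(j^*,i^*)$ where the slack is zero, and it is positive at all earlier cells. At $(j^*,i^*)$ the cost so far is $j^*-h$ and the deadline is $i^*$. Deadlines never decrease, so up to this cell they lie between $a+h$ and $i^*\leq n$.

We claim that at every cell $(j,i)$ of the path up to and including $(j^*,i^*)$,
\begin{equation}\label{eq:inv}
F_t[e]\geq i,
\end{equation}
where $e$ is the cost so far and $t$ is the deadline. At the first cell this says $F_{a+h}[0]\geq a$, which holds because that jump starts at $a$. A delete, substitute or insert step preserves~\eqref{eq:inv}, by Table~\ref{tab:steps} and the term of the same name in the maximum.

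A match step from $(j,i)$ leaves $t$ and $e$ unchanged, so we need only rule out $F_t[e]=i$. The slack at $(j,i)$ is positive, hence $i<t$. Since $a<i+1\leq t\leq n$, position $i+1$ is in the window at time $t$ by Lemma~\ref{lem:window}. Finally,
\[
T[i+1]=P[j+1]=P[i+1-t+(h+e)].
\]
These are the three conditions under which the jump in~\eqref{eq:F} continues, so it cannot return $i$. This proves the claim.

At $(j^*,i^*)$ the claim gives $F_{i^*}[j^*-h]=i^*$. The hand-over term therefore makes $C_{i^*}[j^*]$ at most $j^*-h$, the cost so far. The rest of the path lies in rows and columns numbered at least $h$, and each of its steps is a term of~\eqref{eq:C}. Thus $C_n[m]$ is at most the cost of the whole path. \qed
\end{proof}

Sharing the pattern space among the streams now gives the main result.

\begin{theorem}\label{thm:k-diff}
For $s$ streams, $O(k+1)$ time per symbol and $O(m+(k+1)s)$ words suffice for the $k$-difference problem.
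\end{theorem}

\section{Space lower bounds}\label{sec:space}

We include the lower bounds so that the account is complete. The instances are those of~\cite{CJPS}. We only replace their reductions from communication problems by a direct count of memory states.

\begin{theorem}
Let $m\geq 2$ and $0\leq k<m$. Even over a binary alphabet, any deterministic algorithm for $k$-mismatch or $k$-difference in $s$ streams uses $\Omega(m+(k+1)s)$ bits. In particular, exact matching needs $\Omega(m+s)$ bits.
\end{theorem}
\begin{proof}
The memory state after preprocessing determines $P$, since $P$ is the only text of length $m$ for which distance 0 is reported. So there are at least $2^m$ states.

Now let $P=0^m$. At any time $t\geq m$, both distances equal the number $w$ of 1s among the last $m$ symbols. For edit distance, $w$ substitutions suffice. No fewer edits will do, as a suffix of length at least $m$ contains at least $w$ 1s, while a shorter suffix contains at most $m-w$ 0s.

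Put $q=\max(k,1)$ and feed $q$ arbitrary bits into each stream. Suppose a stream that received $X$ is then continued with 0s. For $r=1,\dots,q$, its distance at time $m+r-1$ is the number of 1s in $X[r\upto q]$. The outputs reveal these numbers (for $k=0$ the only one is 0 or 1), and hence reveal $X$. The state therefore determines all $qs$ bits, so there are at least $2^{qs}$ states. \qed
\end{proof}

Taking $k=m-1$ also gives the $\Omega(ms)$ bound of~\cite{CJPS} for the unbounded Hamming, $L_1$ and $L_2$ distances, which determine one another on binary strings. The same holds for cross-correlation, where the pattern $1^m$ yields the same counts~$w$.

\section{Open problems}\label{sec:open}

We have simplified the proofs of the known bounds but not improved the bounds. In particular, our $k$-mismatch algorithm visits the mismatches one at a time, so it does not address the question raised in~\cite{CJPS} of obtaining time sublinear in $k$ with $O(m+ks)$ space.

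Our algorithms also keep a linear size index of $P$, which the algorithm of~\cite{KPS} avoids at the price of higher powers of $k$. It would be interesting to know how small this index can be made while retaining $O(k)$ worst case time and $O(k)$ words per stream.

\end{document}
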